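# Reduced Rayleigh equations without the Rayleigh hypothesis for electromagnetic scattering by two-dimensional rough surfaces and layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four reduced Rayleigh equations of Soubret, Berginc and Bourrely assume that the plane wave expansions of the field converge on the rough surface. We remove this assumption. If the factor $1/\Gamma(1+t|\mathbf p|)$ is inserted in the integrals and $t\to0$, the four equations are satisfied by the exact amplitudes for every bounded Lipschitz profile, whatever its height and slope. This holds at each interface of a stack, even when the interfaces interpenetrate. Conversely, the summed equations imply the boundary conditions. For gratings we deduce a finite system which converges to the exact near and far fields. A triangular profile shows that some summation is necessary, and that our condition relating the factor to the slope is sharp.

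## I. Introduction

Light scattering by a rough interface is often computed from the reduced Rayleigh equations, in which the field on one side of the interface has been eliminated. The equation for reflection is due to Brown *et al.* [1], and the one for transmission to Greffet [2]. Soubret, Berginc and Bourrely [3] allowed up-going and down-going waves on both sides. They obtained four equations, from which they derived the third-order scattering by a rough film. These equations have since been applied to two rough interfaces [4], composed into transfer kernels for stacks [5], and solved numerically [6].

All these works assume the Rayleigh hypothesis: the plane wave expansion which is valid above the crests can be used down to the surface. The hypothesis is restrictive. For a perfectly conducting sinusoid it requires a slope below $0.448$ [7], and criteria for other analytic profiles are given in [8]. Numerical success beyond this limit has been reported [9]. Tishchenko and Shcherbakov [10] related it to the completeness of a modal expansion, which they left unproved in general. The rigorous substitutes that we know of use the completeness of plane waves [11,12] or least-squares integral formulations [13]. Their coefficients depend on the truncation, and they do not say whether the true amplitudes obey the equations of [3]. For interpenetrating interfaces, plane wave expansions in the layer are considered unavailable [14].

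Here we prove that the four equations are exact for all Lipschitz interfaces, provided that the integral over wave vectors is summed with a convergence factor. The kernels and the amplitudes are unchanged, and one factor serves for all profiles and all media. We also prove the converse, so that the summed equations are an equivalent formulation of the scattering problem.

Several ideas are borrowed. The factors are the classical ones that sum a power series beyond its circle of convergence [15]. Holomorphic multipliers in a sector fixed by the slope come from harmonic analysis on Lipschitz graphs [16], and the Mittag-Leffler function has been used to continue harmonic functions from Cauchy data [17]. The elimination is a form of the extinction theorem [1]. To our knowledge, the summed equations and their converse are new.

Section II derives the four equations, and Sec. III proves the converse. Section IV treats a film, a finite system for gratings, and a triangular profile. Section V gives the conclusions. The technical steps are proved in three appendices.

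## II. Derivation of the summed equations

### A. Propagation equations and amplitudes in a layer

Write $\mathbf r=(\mathbf x,z)$ and $K_0=\omega/c$. The interfaces are graphs $z=h(\mathbf x)$ of bounded functions with Lipschitz constant at most $L$, and we put
$$\theta=\arctan L .$$
The vertical distance between consecutive interfaces has a positive lower bound, but no plane need separate them. The media are homogeneous and nonmagnetic, with $\epsilon_j\ne0$ and $\operatorname{Im}\epsilon_j\ge0$, and adjacent media differ. We define
$$\kappa_j^2=\epsilon_jK_0^2,\quad \alpha_j(\mathbf p)=(\kappa_j^2-\mathbf p^2)^{1/2},\quad \mathbf k^{ja}_{\mathbf p}=\mathbf p+a\alpha_j(\mathbf p)\hat{\mathbf e}_z,\quad \mathcal D_j=\nabla\times\nabla\times-\kappa_j^2,$$
with $a=\pm$ and $\operatorname{Re}\alpha_j,\operatorname{Im}\alpha_j\ge0$.

Two situations are treated together.

- **Beams.** Here $X=\mathbb R^2$ and $\int d\mathbf p$ means $\int d^2p/(2\pi)^2$. This includes the surfaces of [3]. Identities for a scattering matrix $R(\mathbf p|\mathbf p_0)$ are understood after integration against the incident amplitude.
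- **Gratings.** The profiles are biperiodic and the fields are quasi-periodic. Then $X$ is one cell, and $\int d\mathbf p$ means $|X|^{-1}\sum_{\mathbf p}$ over the diffraction orders. We assume that no order has $\alpha_j=0$.

All norms are $L^2$ norms with $\mathbf x\in X$. We work in a strip $|z|<Z$, which cuts off the two outer media, and fix $z_0<Z$ with $\sup|h|<z_0$ for every interface. The value of $Z$ may be lowered slightly when convenient.

A *solution* is a square integrable field satisfying $\nabla\times\nabla\times\mathbf E=\epsilon(\mathbf r)K_0^2\mathbf E$ in the sense of distributions. This includes the boundary conditions. A *$j$-wave* in a region is a square integrable field satisfying $\mathcal D_j\mathbf E=0$ there. It obeys the Helmholtz equation and is real analytic, and its derivatives are square integrable at a positive distance from the boundary.

In a horizontal strip $z_1<z<z_2$, a $j$-wave has the expansion
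$$\mathbf E(\mathbf r)=\int d\mathbf p\sum_{a=\pm}\mathbf E^{a}(\mathbf p)\,e^{i\mathbf k^{ja}_{\mathbf p}\cdot\mathbf r},\qquad \mathbf k^{ja}_{\mathbf p}\cdot\mathbf E^a=0. \tag{1}$$
The sum over $a$ is always taken before the integral, which avoids a spurious singularity at $\alpha_j=0$. The part $|\mathbf p|\le P$ of (1) is a wave in every strip. For large $P$, Plancherel's theorem applied to $\mathbf E$ and $\partial_z\mathbf E$ gives
$$\int_{|\mathbf p|>P}d\mathbf p\,|\mathbf E^{+}|^2e^{-2|\mathbf p|z}<\infty\quad(z>z_1),\qquad \int_{|\mathbf p|>P}d\mathbf p\,|\mathbf E^{-}|^2e^{2|\mathbf p|z}<\infty\quad(z<z_2). \tag{2}$$

A layer need not contain a horizontal strip, so we extend the definition of the amplitudes. Appendix A proves the following two facts.

**Lemma 1.** *For every $\mathbf J$ square integrable in $|z|<Z$, the equation $\mathcal D_j\mathbf W=\mathbf J$ has a square integrable solution there, which depends linearly and boundedly on $\mathbf J$.*

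**Lemma 2.** *A $j$-wave in a layer can be written $\mathbf E=\mathbf E^\uparrow+\mathbf E^\downarrow$. Here $\mathbf E^\uparrow$ is a $j$-wave in the whole region above the lower boundary of the layer, and $\mathbf E^\downarrow$ is a $j$-wave in the whole region below its upper boundary. Both can be chosen to depend linearly and boundedly on $\mathbf E$.*

We read the amplitudes of $\mathbf E^\uparrow$ above all the interfaces, and those of $\mathbf E^\downarrow$ below all of them. We then define
$$\mathbf E^{a}=\mathbf E^{\uparrow a}+\mathbf E^{\downarrow a}. \tag{3}$$
This does not depend on the splitting. Indeed, if $\mathbf E^\uparrow+\mathbf E^\downarrow=0$ in the layer, then $\mathbf E^\uparrow$ and $-\mathbf E^\downarrow$ join into one wave in $|z|<Z$, whose amplitudes are the same at the top and at the bottom. If the layer contains a horizontal strip, (3) gives the usual amplitudes.

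### B. Summation of the plane wave expansion

We call $F$ *admissible* if it is holomorphic in a sector $|\arg w|<\varphi_0$, with $\theta<\varphi_0\le\pi/2$, and if in each smaller sector
$$|F(w)-1|\le C|w|,\qquad |F(w)|\le C_Me^{-M|w|}\quad\text{for every }M. \tag{4}$$
There are two main examples.

- $F(w)=1/\Gamma(1+w)$ is admissible for **every** slope, by Stirling's formula.
- $F(w)=\exp(-w^\beta)$ is admissible if $\beta>1$ and $\beta\theta<\pi/2$. In particular, the Gaussian is admissible for $L<1$.

For $0<t\le1$, the summed field
$$\mathbf E_t(\mathbf r)=\int d\mathbf p\,F(t|\mathbf p|)\sum_{a=\pm}\mathbf E^{a}(\mathbf p)\,e^{i\mathbf k^{ja}_{\mathbf p}\cdot\mathbf r} \tag{5}$$
is a wave in every horizontal strip, by (2) and (4). The next statement takes the place of the Rayleigh hypothesis.

**Theorem 1.** *Let $F$ be admissible. As $t\to0$, the fields $\mathbf E^\uparrow_t$ and $\mathbf E^\downarrow_t$ converge in $L^2$ to $\mathbf E^\uparrow$ and $\mathbf E^\downarrow$ on their regions of definition, cut at $|z|=z_0$. Hence $\mathbf E_t\to\mathbf E$ in $L^2$ of the layer, up to its boundaries.*

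*Conversely, suppose that given amplitudes define waves (5) which stay bounded in $L^2$ of the layer as $t\to0$. Then they are the amplitudes of a wave in that layer.*

The direct statement is proved in Appendix B. For the converse, take a weak limit of $\mathbf E_t$, which is a wave. By Lemma 2, its amplitudes are the weak limits of $F(t|\mathbf p|)\mathbf E^a$ on every set where $|\mathbf p|$ and $1/|\alpha_j|$ are bounded. They are therefore equal to $\mathbf E^a$.

### C. Elimination of one field

Consider an interface $z=h(\mathbf x)$, with medium 0 above and medium 1 below, and put $\Delta=\kappa_1^2-\kappa_0^2$. Let $\mathbf E^0=\mathbf E^{0\uparrow}+\mathbf E^{0\downarrow}$ be any 0-wave in the upper layer. We impose no boundary condition yet. Define
$$\mathbf J=-\Delta\left(1_{z>h}\,\mathbf E^{0\uparrow}-1_{z<h}\,\mathbf E^{0\downarrow}\right), \tag{6}$$
and let $\mathbf W$ be any square integrable solution of $\mathcal D_1\mathbf W=\mathbf J$. Since $\mathcal D_1=\mathcal D_0-\Delta$, the fields
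$$\mathbf A=\mathbf E^{0\uparrow}-\mathbf W\quad(z>h),\qquad \mathbf B=\mathbf W+\mathbf E^{0\downarrow}\quad(z<h) \tag{7}$$
are 1-waves. We compute the sum of their amplitudes.

Fix $\mathbf u$ and $b=\pm$, and put $\mathbf k=\mathbf k^{1b}_{\mathbf u}$. Let $\boldsymbol\Phi=\mathbf e\,e^{-i\mathbf k\cdot\mathbf r}$ with $\mathbf e\cdot\mathbf k=0$, so that $\mathcal D_1\boldsymbol\Phi=0$. Consider the flux
$$\mathcal F(z)=\int_Xd^2x\;\hat{\mathbf e}_z\cdot\left[(\nabla\times\mathbf W)\times\boldsymbol\Phi+\mathbf W\times(\nabla\times\boldsymbol\Phi)\right].$$
The integral is a horizontal Fourier transform, defined for almost every $\mathbf u$. The divergence of the bracket is $\boldsymbol\Phi\cdot\mathbf J$, so
$$\mathcal F(z_0)-\mathcal F(-z_0)=\int_{|z|<z_0}\boldsymbol\Phi\cdot\mathbf J\,d^3r. \tag{8}$$
This uses only the product rule for a distribution and a smooth function.

Expanding the double vector products shows that a transverse plane wave, with amplitude $\mathbf G$ and wave vector $\mathbf u+q\hat{\mathbf e}_z$, contributes
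$$-i\,(q+b\alpha_1)\,\mathbf e\cdot\mathbf G\;e^{i(q-b\alpha_1)z}$$
to $\mathcal F$. For a 1-wave, only $q=b\alpha_1$ contributes. For a 0-wave we have $q+b\alpha_1=\Delta/\gamma_a$, where $\gamma_a=b\alpha_1(\mathbf u)-a\alpha_0(\mathbf u)$.

Introduce the transverse projector $\Pi^{1b}(\mathbf u)=1-\mathbf k\mathbf k/\kappa_1^2$. For a 0-wave $\mathbf G$, define
$$Q^b[\mathbf G;z_*]=\Pi^{1b}(\mathbf u)\left\{\sum_a\frac{e^{-i\gamma_az_*}}{\gamma_a}\mathbf G^a(\mathbf u)+i\int_Xd^2x\int_{h(\mathbf x)}^{z_*}dz\;\mathbf G(\mathbf r)\,e^{-i\mathbf k\cdot\mathbf r}\right\}, \tag{9}$$
where the integral over $z$ is oriented. In (8), insert $\mathbf W=\mathbf E^{0\uparrow}-\mathbf A$ at $z_0$ and $\mathbf W=\mathbf B-\mathbf E^{0\downarrow}$ at $-z_0$. As $\mathbf e$ is any vector orthogonal to $\mathbf k$, we obtain
$$Q^b[\mathbf E^{0\uparrow};z_0]+Q^b[\mathbf E^{0\downarrow};-z_0]=\frac{2b\alpha_1(\mathbf u)}{\Delta}\left[\mathbf A^b(\mathbf u)+\mathbf B^b(\mathbf u)\right]. \tag{10}$$

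For a summed field, the derivative of (9) with respect to $z_*$ vanishes. We may also insert (5) in (9) and integrate over $z$. The term from the limit $z_*$ cancels the first term of (9), which leaves
$$\mathcal L^b_t(\mathbf u)\equiv Q^b[\mathbf E^0_t;z_*]=\int d\mathbf p\,F(t|\mathbf p|)\sum_a\frac{I\big(b\alpha_1(\mathbf u)-a\alpha_0(\mathbf p)\,\big|\,\mathbf u-\mathbf p\big)}{b\alpha_1(\mathbf u)-a\alpha_0(\mathbf p)}\,\Pi^{1b}(\mathbf u)\,\mathbf E^{0a}(\mathbf p), \tag{11}$$
$$I(\gamma|\mathbf q)=\int_Xd^2x\;e^{-i\mathbf q\cdot\mathbf x-i\gamma h(\mathbf x)}.$$
For a grating, or for $h$ of compact support as in [3], (11) holds literally. A zero of the denominator, which can occur only for $\mathbf p\ne\mathbf u$, is removable. For other profiles $I$ is a distribution, and (9) fixes the meaning of the integral.

We now write $\mathcal L^b_t=Q^b[\mathbf E_t^{0\uparrow};z_0]+Q^b[\mathbf E_t^{0\downarrow};-z_0]$ and let $t\to0$. The first term of (9) is a combination of the Fourier transforms of $\mathbf G$ and $\partial_z\mathbf G$ at $z_*$, and summation just multiplies it by $F(t|\mathbf u|)$. The volume integrals converge by Theorem 1, Plancherel's theorem in $\mathbf x$, and the Cauchy–Schwarz inequality in $z$. Hence
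$$\lim_{t\to0}\mathcal L^b_t(\mathbf u)=\frac{2b\alpha_1(\mathbf u)}{\Delta}\left[\mathbf A^b(\mathbf u)+\mathbf B^b(\mathbf u)\right] \tag{12}$$
in $L^2$ on bounded sets of $\mathbf u$. For a grating the limit holds for each order, and Appendix B shows that
$$\left|\mathcal L^b_t(\mathbf u)-\lim_{t\to0}\mathcal L^b_t(\mathbf u)\right|\le C\,t^{1/2}e^{C|\mathbf u|}. \tag{13}$$

### D. The four reduced equations

Now let $\mathbf E$ be a solution, equal to $\mathbf E^0$ and $\mathbf E^1$ in the two layers. We choose
$$\mathbf W=\mathbf E^{0\uparrow}-\mathbf E^{1\uparrow}\quad(z>h),\qquad \mathbf W=\mathbf E^{1\downarrow}-\mathbf E^{0\downarrow}\quad(z<h).$$
On both sides of the interface this field equals $\mathbf E-\mathbf E^{0\downarrow}-\mathbf E^{1\uparrow}$. There we have $\mathcal D_1\mathbf E=-\Delta\,1_{z>h}\mathbf E$, so $\mathcal D_1\mathbf W=\mathbf J$ holds across the interface, and therefore in the whole strip.

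With this choice $\mathbf A=\mathbf E^{1\uparrow}$ and $\mathbf B=\mathbf E^{1\downarrow}$. By (3), the bracket in (12) is $\mathbf E^{1b}$. The reflection $z\to-z$ exchanges the roles of the two media. This proves our main result.

**Theorem 2.** *At every interface, and for every admissible $F$, the amplitudes of any solution satisfy, for $b=\pm$,*
$$\lim_{t\to0}\int d\mathbf p\,F(t|\mathbf p|)\sum_a\frac{I\big(b\alpha_1(\mathbf u)-a\alpha_0(\mathbf p)\,|\,\mathbf u-\mathbf p\big)}{b\alpha_1(\mathbf u)-a\alpha_0(\mathbf p)}\,\Pi^{1b}(\mathbf u)\,\mathbf E^{0a}(\mathbf p)=\frac{2b\alpha_1(\mathbf u)}{(\epsilon_1-\epsilon_0)K_0^2}\,\mathbf E^{1b}(\mathbf u), \tag{14}$$
$$\lim_{t\to0}\int d\mathbf p\,F(t|\mathbf p|)\sum_a\frac{I\big(b\alpha_0(\mathbf u)-a\alpha_1(\mathbf p)\,|\,\mathbf u-\mathbf p\big)}{b\alpha_0(\mathbf u)-a\alpha_1(\mathbf p)}\,\Pi^{0b}(\mathbf u)\,\mathbf E^{1a}(\mathbf p)=\frac{2b\alpha_0(\mathbf u)}{(\epsilon_0-\epsilon_1)K_0^2}\,\mathbf E^{0b}(\mathbf u). \tag{15}$$
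*The limits hold in $L^2$ on bounded sets of $\mathbf u$. For a grating they hold for each order, with an error $O(t^{1/2})$.*

In the usual $(V,H)$ polarization bases, $(\epsilon_0\epsilon_1)^{1/2}K_0^2\,\Pi^{1b}(\mathbf u)$ acting on $\mathbf E^{0a}(\mathbf p)$ is the matrix $M^{1b,0a}(\mathbf u|\mathbf p)$ of [3]. Thus (14) and (15) differ from the equations of [3] only by the factor $F$. When the original integrals converge absolutely, the factor can be dropped, by dominated convergence.

The Lipschitz condition can be removed at the price of a second limit. For bounded, uniformly continuous profiles, including fractal ones, (14) and (15) remain true with the factor
$$\frac{e^{i\eta\alpha_j(\mathbf p)}}{\Gamma(1+t|\mathbf p|)},$$
where $j$ is the medium under the integral, and $t\to0$ is followed by $\eta\to0^+$. This is proved at the end of Appendix B.

## III. The converse statement

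To serve as equations for the amplitudes, the relations (14) must have no spurious solutions.

**Theorem 3.** *Let $\mathbf E^0$ be any 0-wave in the upper layer, and define $\mathbf E^{1\pm}$ by (14). Suppose that, for large $|\mathbf u|$, $\mathbf E^{1+}$ is the up-going amplitude of a 1-wave $\mathbf C$ defined everywhere above the lower boundary of layer 1. Then layer 1 carries a wave with amplitudes $\mathbf E^{1\pm}$, which satisfies the boundary conditions with $\mathbf E^0$ on $z=h$.*

*Proof.* Take $\mathbf W$ from Lemma 1. By (12), $\mathbf E^{1b}=\mathbf A^b+\mathbf B^b$.

For large $|\mathbf u|$, the up-going amplitude of $\mathbf A-\mathbf C$ is $-\mathbf B^+$, which satisfies (2) for all $z>-Z$. Its down-going amplitude satisfies (2) for all $z<Z$. So the expansion of $\mathbf A-\mathbf C$ converges in the whole strip, and by analyticity it represents $\mathbf A-\mathbf C$ in $z>h$. It follows that $\mathbf A$ extends as a 1-wave to the region where $\mathbf C$ is defined.

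Put $\mathbf E^1=\mathbf A+\mathbf B$ in layer 1. Its amplitudes are $\mathbf E^{1\pm}$. By (7), the field $\mathbf E$ equal to $\mathbf E^0$ above $h$ and to $\mathbf E^1$ below is $\mathbf W+\mathbf E^{0\downarrow}+\mathbf A$ on both sides. Hence
$$\mathcal D_1\mathbf E=\mathbf J-\Delta\,\mathbf E^{0\downarrow}=-\Delta\,1_{z>h}\mathbf E$$
across the interface, which is Maxwell's equation. ∎

The condition on $\mathbf E^{1+}$ holds whenever $\mathbf E^{1\pm}$ are already the amplitudes of a wave in layer 1. One adds to $\mathbf E^{1\uparrow}$ the up-going part of $\mathbf E^{1\downarrow}$ with $|\mathbf p|>P$. Moreover, a wave is determined by its amplitudes, by Theorem 1.

For a stack we conclude that *given amplitudes come from a solution if and only if their summed fields are bounded in each layer and (14) holds at each interface.*

## IV. Applications

### A. A rough surface, or a film on a planar substrate

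Let medium 0 be the upper half-space, and let medium 1 rest on a plane $z=-H<\inf h$. The substrate imposes $\mathbf E^{1+}=V(\mathbf u)\mathbf E^{1-}$, where $V$ is $e^{2i\alpha_1H}$ times the Fresnel matrix. We assume that the Fresnel matrix is bounded, as it is for a perfect conductor or an absorbing substrate. A semi-infinite medium 1 corresponds to $V=0$.

Eliminating $\mathbf E^{1\pm}$ from (14) gives
$$\lim_{t\to0}\left[\mathcal L^+_t(\mathbf u)+V(\mathbf u)\,\mathcal L^-_t(\mathbf u)\right]=0. \tag{16}$$
This is the summed form of the equation of [1] when $V=0$, and of the film equation of [3] otherwise.

Conversely, suppose that a 0-wave satisfies (16). The amplitude $\mathbf E^{1-}=\mathbf A^-+\mathbf B^-$ obeys (2) for $z<\inf h$. Then $V\mathbf E^{1-}$ obeys (2) for $z>-2H-\inf h$, and this level lies below the substrate. Theorem 3 therefore applies.

Thus, for a given incident field, *the physical reflection amplitudes are exactly the solutions of (16) whose summed fields are bounded above the surface.*

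### B. A finite system for gratings

In a truncated system, the factor $F$ can be absorbed in the unknowns. So Theorem 2 does not prove that the usual truncation converges. It does lead to a regularized version that converges.

Keep the configuration of Sec. IV A, with a periodic profile and an incident plane wave $\mathbf E^i$. For an up-going 0-wave $\mathbf U$, let $\|\mathbf U\|$ be its norm on $h<z<z_0$, and define the residual
$$\rho(\mathbf u;\mathbf U)=Q^+[\mathbf E^i+\mathbf U;z_0]+V(\mathbf u)\,Q^-[\mathbf E^i+\mathbf U;z_0].$$
When $\mathbf U$ is a finite sum of plane waves, $\rho$ is the left member of the ordinary reduced equation, with no factor.

Let $\mathbf U_N$ minimize
$$\sum_{|\mathbf u|\le N}e^{-\mathbf u^2/K_0^2}\,|\rho(\mathbf u;\mathbf U)|^2+\eta_N\|\mathbf U\|^2 \tag{17}$$
among sums of transverse up-going plane waves with $|\mathbf p|\le N$. This is a positive definite linear system. Its entries, including those of the norm, are expressed through the integrals $I$.

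**Theorem 4.** *Assume that the diffraction problem has a unique solution, with reflected field $\mathbf U^*$. Let $\eta_N\to0$, with $\eta_NN^c\to\infty$ for some $c<1-2\theta/\pi$. Then $\|\mathbf U_N-\mathbf U^*\|\to0$, and in particular every reflection amplitude converges. The choice $\eta_N=1/\ln N$ works for all Lipschitz profiles.*

*Proof.* Up-going waves form a Hilbert space for $\|\cdot\|$. By (9), $\rho(\mathbf u;\cdot)$ is affine on this space, and its linear part has norm at most $Ce^{C|\mathbf u|}$.

Choose $\beta>1$ with $\beta\theta<\pi/2$ and $1-1/\beta>c$. Take $F(w)=\exp(-w^\beta)$ and $t^\beta=MN^{1-\beta}$, with a fixed $M>2Z$. Then $F(t|\mathbf p|)\le e^{-M|\mathbf p|}$ for $|\mathbf p|>N$. By (2), truncating $\mathbf U^*_t$ to $|\mathbf p|\le N$ changes it by an exponentially small amount.

The truncated field tends to $\mathbf U^*$ by Theorem 1. By (13), the first term of (17) is $O(t)=O(N^{-(1-1/\beta)})=o(\eta_N)$ for this field. The minimum of (17) is therefore at most $\eta_N(\|\mathbf U^*\|^2+o(1))$.

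We conclude by the standard argument for Tikhonov regularization. The last bound gives $\limsup\|\mathbf U_N\|\le\|\mathbf U^*\|$, and $\rho(\mathbf u;\mathbf U_N)\to0$ for each $\mathbf u$. Every weak limit of $\mathbf U_N$ then satisfies (16), and equals $\mathbf U^*$ by Sec. IV A. Weak convergence and the bound on the norms imply strong convergence. ∎

### C. A triangular profile

We now show that the factor cannot be omitted, and that the condition on the sector cannot be improved.

Take the profile $h=L(\pi-|x|)$ for $|x|\le\pi$, with period $2\pi$ and $L>0$, between two different semi-infinite media. A plane wave polarized along the grooves falls at normal incidence. The field is then scalar, and by symmetrization we may take it even in $x$. Its reflection amplitudes satisfy $R_{-n}=R_n$.

**Theorem 5.** *Consider equation (14) for this solution, with $\mathbf u=0$ and $b=+$.*

*(i) For every $L>0$, the series without a factor diverges.*

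*(ii) With $F(w)=\exp(-w^\beta)$ and $\beta>1$, the equation holds if $\beta\theta<\pi/2$. Its left member is unbounded as $t\to0$ if $\beta\theta>\pi/2$.*

*Proof.* Put $\gamma_n=\alpha_1(0)-\alpha_0(n)$ and $\mu_n=i\gamma_n=n+O(1)$. Up to a constant multiple and the terms with $\mathbf p=0$, the left member is $\sum_{n\ge1}F(tn)c_n$. An elementary integration gives, for large $n$,
$$c_n=R_n\frac{I(\gamma_n|-n)}{\gamma_n}=2iLR_n\,\frac{(-1)^n-e^{-\pi L\mu_n}}{n^2+L^2\mu_n^2}.$$
So $|c_n|$ is comparable to $|R_n|/n^2$.

The Rayleigh series converges above the crest $z=\pi L$. Appendix C shows that it cannot converge in any larger half-plane. Therefore
$$\limsup_{n\to\infty}|c_n|^{1/n}=\limsup_{n\to\infty}|R_n|^{1/n}=e^{\pi L}>1, \tag{18}$$
which proves (i).

The first half of (ii) is Theorem 2. For the second half, suppose that $S(\tau)=\sum c_ne^{-\tau n^\beta}$ is bounded as $\tau\to0$. It is then bounded on $(0,\infty)$. For $|\arg\zeta|<\pi/2-\pi/(2\beta)$, define
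$$\sigma_\zeta(\tau)=\frac1{2\pi i}\int e^{\tau w-\zeta w^{1/\beta}}\,dw .$$
The contour consists of the rays $\arg w=\pm\chi$, oriented upward, with $\pi/2<\chi<\pi$ and $\chi/\beta+|\arg\zeta|<\pi/2$.

This function is holomorphic in $\zeta$ and bounded in $\tau$. Since $\int e^{\tau w}dw=0$, we may replace $e^{-\zeta w^{1/\beta}}$ by $e^{-\zeta w^{1/\beta}}-1$, which shows that it is $O(\tau^{-1-1/\beta})$. Both bounds are locally uniform in $\zeta$. For $\zeta>0$ it is the one-sided stable density [18], so that
$$\sigma_\zeta\ge0,\qquad \int_0^\infty e^{-\tau n^\beta}\sigma_\zeta(\tau)\,d\tau=e^{-n\zeta}.$$

The function $g(\zeta)=\int_0^\infty S(\tau)\sigma_\zeta(\tau)\,d\tau$ is thus holomorphic in the sector. By Fubini's theorem it equals $\sum c_ne^{-n\zeta}$ for real $\zeta>\pi L$.

For any $\xi>\pi\tan(\pi/2\beta)$, the sector contains the half-strip $\operatorname{Re}\zeta\ge\xi$, $|\operatorname{Im}\zeta|\le\pi$. By analytic continuation, $g$ takes equal values on its two edges. Cauchy's theorem then gives
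$$c_n=\frac1{2\pi}\int_{-\pi}^{\pi}g(\xi+iy)\,e^{n(\xi+iy)}\,dy=O(e^{n\xi}).$$
Comparison with (18) yields $L\le\tan(\pi/2\beta)$, that is, $\beta\theta\le\pi/2$. ∎

## V. Conclusions

The four reduced Rayleigh equations do not require the Rayleigh hypothesis. After summation they are exact for Lipschitz interfaces of any height and slope, for dielectrics and metals, and for stacks with interpenetrating interfaces. Together with the boundedness of the summed fields, they are equivalent to Maxwell's equations. For gratings they give a convergent finite system. Without summation they fail for triangular profiles of arbitrarily small slope.

These results concern a given profile, so they apply to each realization of a random surface on a finite patch or a periodic cell. We have not addressed the existence of solutions, ensemble averages over unbounded heights, or the borderline case $\beta\theta=\pi/2$. Nor do we claim that the unregularized truncation converges, or that (17) is well conditioned.

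## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1.** Take the horizontal Fourier transform, so that $\nabla$ becomes $\mathbf D=i\mathbf u+\hat{\mathbf e}_z\partial_z$. We drop the index $j$.

For $\mathbf u^2>2|\kappa|^2$, extend $\mathbf J$ by zero and transform in $z$ also. At the real wave vector $\boldsymbol\xi$, the symbol of $\mathcal D$ has the eigenvalues $\boldsymbol\xi^2-\kappa^2$ and $-\kappa^2$, with orthogonal eigenspaces. Both have modulus at least $|\kappa|^2$, so we may divide by the symbol.

For $\mathbf u^2\le2|\kappa|^2$, write the equation as $\mathbf Y=\mathbf D\times\mathbf W$ and $\mathbf D\times\mathbf Y=\kappa^2\mathbf W+\mathbf J$. The vertical components give $Y_z$ and $W_z$ algebraically. The horizontal components then form a first-order linear system in $z$, with bounded coefficients and a square integrable source. We solve it with zero data at $z=Z$. Gronwall's inequality bounds the solution uniformly in $\mathbf u$. ∎

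**Lemma 2.** For the uppermost layer take $\mathbf E^\downarrow=0$, and for the lowest take $\mathbf E^\uparrow=0$.

For any other layer, choose a smooth function $\chi$ with bounded derivatives. Let it equal 1 within a fixed distance of the lower boundary, and 0 within a fixed distance of the upper one. The field $\mathbf J=\mathcal D(\chi\mathbf E)$ is square integrable and vanishes near both boundaries.

Extend $\mathbf J$ by zero and solve $\mathcal D\mathbf W=\mathbf J$. Then
$$\mathbf E^\uparrow=\chi\mathbf E-\mathbf W,\qquad \mathbf E^\downarrow=(1-\chi)\mathbf E+\mathbf W$$
have the required properties, where $\chi\mathbf E$ is extended by zero upward and $(1-\chi)\mathbf E$ by zero downward. ∎

## Appendix B: Proof of the summation theorem

By reflection it suffices to treat $\mathbf E^\uparrow$, which is defined above a graph $z=h(\mathbf x)$. We drop the index $j$ and put $\lambda(\mathbf p)=-i\alpha(\mathbf p)$.

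Choose $\varphi$, $\psi$ and $\nu$ such that
$$\theta<\varphi<\varphi_0,\qquad \frac\pi2-\varphi<\psi<\frac\pi2-\theta,\qquad \sin\psi<\nu<\cos\theta.$$
Let $\Sigma$ be the closed sector $|\arg(w-P_0)|\le\varphi$, and let $q(w)=w(1+\kappa^2/w^2)^{1/2}$. Fix $P_0$ so large that $q$ maps $\Sigma$ into a smaller sector than $|\arg w|<\varphi_0$, with $|w|/2\le|q|\le2|w|$. The number $P$ is chosen afterwards, sufficiently large. Then $q(\lambda(\mathbf p))=|\mathbf p|$ for $|\mathbf p|>P$.

**1. Reduction to evanescent waves.** The part of $\mathbf E^\uparrow$ with $|\mathbf p|\le P$, and its down-going part with $|\mathbf p|>P$, are waves in the whole strip. Since $|F(t|\mathbf p|)-1|\le Ct|\mathbf p|$, summation changes them by $O(t)$ in $|z|<z_0$.

The remainder $U$ satisfies
$$U=\int_{|\mathbf p|>P}d\mathbf p\;\mathbf E^{\uparrow+}(\mathbf p)\,e^{i\mathbf p\cdot\mathbf x-\lambda z}\qquad(z>\sup h). \tag{B1}$$
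It therefore extends to a square integrable Helmholtz field in $D=\{z>h\}$. In this appendix $\|\cdot\|$ is the norm on $D$. Since $\operatorname{Re}\lambda\ge\Lambda\equiv(P^2-|\kappa|^2)^{1/2}$ and $h$ is bounded,
$$\|U\|_{L^2(z>h+s)}\le Ce^{-\Lambda s}\|U\|\qquad(s\ge0). \tag{B2}$$

Translations by vectors of the cone $v_z\ge L|\mathbf v_\parallel|$ map $D$ into itself. For a bounded linear map $\ell$ on $L^2(D)$, define
$$m(s)=\sup_{\mathbf v\text{ in the cone},\ |\mathbf v|\le s}\big\|\ell\big(U(\cdot+\mathbf v)-U\big)\big\|+\min(s,1)\,\|\ell\|\,\|U\|.$$
This function is bounded and nondecreasing. It tends to zero with $s$, because translations are continuous in $L^2$.

**2. Complex vertical translations.** We continue $T_\zeta U(\mathbf r)=U(\mathbf r+\zeta\hat{\mathbf e}_z)$ to complex $\zeta$. The function $U(\mathbf r)e^{\kappa y}$ is harmonic in the four variables $(\mathbf r,y)$. For $s>0$ and $\varrho=\nu s$, Poisson's formula gives
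$$T_{s+\xi}U(\mathbf r)=\Big\langle K\,e^{\kappa y}\,U(\mathbf r+s\hat{\mathbf e}_z+\mathbf v)\Big\rangle,\qquad K=\frac{\varrho^2(\varrho^2-\xi^2)}{(\varrho^2-2\xi v_z+\xi^2)^2}, \tag{B3}$$
where the brackets denote the mean over the sphere $\mathbf v^2+y^2=\varrho^2$. The corresponding ball lies above the surface, because
$$s+v_z-L|\mathbf v_\parallel|\ge c_1s,\qquad c_1=1-\nu/\cos\theta>0.$$

We have $|\varrho^2-2\xi v_z+\xi^2|\ge(\varrho-|\xi|)^2$ for $|\xi|<\varrho$. So (B3) is holomorphic in that disc, and $\langle K\rangle=1$ there. The continuations obtained from different $s$ agree, since they agree on real intervals.

If $|\arg\zeta|\le\psi$, take $s=|\zeta|^2/\operatorname{Re}\zeta$. Then $\xi=\zeta-s$ satisfies $|\xi|\le s\sin\psi$, so $K$ is uniformly bounded. Also $|\zeta|\le s\le|\zeta|/\cos\psi$.

Choose $P$ such that $c_1\Lambda\ge|\kappa|+P_0+1$ and $P\cos\psi\ge P_0+1$. From (B2) and (B3),
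$$\|T_\zeta U\|\le Ce^{-(P_0+1)|\zeta|}\|U\|.$$
For $|\zeta|\le1$, the identity $\langle K\rangle=1$ and the bound $|e^{\kappa y}-1|\le C|\zeta|$ give $\|\ell(T_\zeta U-U)\|\le Cm(C|\zeta|)$. Combining the two estimates, we have for all $|\arg\zeta|\le\psi$
$$\big\|\ell\big(T_\zeta U-e^{-P\zeta}U\big)\big\|\le Ce^{-(P_0+1)|\zeta|}\,m(C|\zeta|). \tag{B4}$$

**3. The factor as a superposition of translations.** Put $G(w)=F(tq(w))-e^{-tw}$. By (4),
$$|G(w)|\le Ct|w|e^{-ct|w|}\qquad\text{on }\Sigma.$$
Let $\Gamma_\pm$ be the rays $w=P_0+\varrho e^{\pm i\varphi}$, oriented outward. For $\lambda$ inside $\Sigma$, Cauchy's formula reads
$$G(\lambda)=\sum_\pm\frac{\pm1}{2\pi i}\int_{\Gamma_\pm}\frac{G(w)}{\lambda-w}\,dw.$$

Suppose also that $\operatorname{Re}(\lambda e^{\pm i\psi})\ge P_0+1$. For large $P$, both conditions hold for $\lambda=P$ and for $\lambda=\lambda(\mathbf p)$ with $|\mathbf p|>P$. Since $\cos(\varphi+\psi)<0$, we may write on $\Gamma_\pm$
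$$\frac1{\lambda-w}=\int_0^{\infty e^{\pm i\psi}}e^{-(\lambda-w)\zeta}\,d\zeta.$$
The double integral converges absolutely, and we obtain
$$G(\lambda)=\sum_\pm\int_0^{\infty e^{\pm i\psi}}k^\pm(\zeta)\,e^{-\lambda\zeta}\,d\zeta,\qquad k^\pm(\zeta)=\frac{\pm1}{2\pi i}\int_{\Gamma_\pm}G(w)\,e^{w\zeta}\,dw. \tag{B5}$$
For $t\le1$, the kernels satisfy
$$|k^\pm(\zeta)|\le Ce^{P_0|\zeta|}\int_0^\infty t\,(P_0+\varrho)\,e^{-c\varrho(t+|\zeta|)}\,d\varrho\le C\,\frac{t\,e^{(P_0+1)|\zeta|}}{(t+|\zeta|)^2}. \tag{B6}$$

**4. Convergence.** We claim that
$$U_t=T_tU+\sum_\pm\int_0^{\infty e^{\pm i\psi}} k^\pm(\zeta)\,T_\zeta U\,d\zeta\qquad\text{in }D.$$
Both members solve the Helmholtz equation in $D$, the right one because (B3) is a superposition of translates of $U$. For $z>\sup h$, the operator $T_\zeta$ multiplies the amplitude in (B1) by $e^{-\lambda\zeta}$, so the two members agree there by (B5). By analyticity they agree throughout $D$.

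Using (B5) at $\lambda=P$, we rewrite this identity as
$$U_t-U=(T_tU-U)+G(P)\,U+\sum_\pm\int_0^{\infty e^{\pm i\psi}} k^\pm(\zeta)\,\big(T_\zeta U-e^{-P\zeta}U\big)\,d\zeta.$$
After applying $\ell$, the first two terms are bounded by $Cm(t)$. With (B4) and (B6), and since $m$ is nondecreasing, we arrive at
$$\|\ell(U_t-U)\|\le C\int_0^\infty\frac{t\,m(Cs)}{(t+s)^2}\,ds=C\int_0^\infty\frac{m(Cts)}{(1+s)^2}\,ds, \tag{B7}$$
where $C$ does not depend on $\ell$. Take $\ell$ to be the identity. The right member tends to zero by dominated convergence, which proves Theorem 1. ∎

**The rate (13).** For a grating, let $\ell$ be the volume integral in (9), over a region $\Omega$. Its norm is at most $Ce^{C|\mathbf u|}$, and its integrand is periodic. We have
$$\ell\big(U(\cdot+\mathbf v)\big)=e^{i\mathbf k\cdot\mathbf v}\int_{\Omega+\mathbf v}U\,e^{-i\mathbf k\cdot\mathbf r}\,d^3r.$$
The regions $\Omega$ and $\Omega+\mathbf v$ differ by a volume at most $C|\mathbf v|$ per cell. The Cauchy–Schwarz inequality gives $m(s)\le Ce^{C|\mathbf u|}s^{1/2}$, and (B7) then gives $Ct^{1/2}e^{C|\mathbf u|}$. The remaining terms contribute at most $Cte^{C|\mathbf u|}$. This proves (13).

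**Uniformly continuous profiles.** Lemmas 1 and 2 and identity (10) do not use the Lipschitz condition. The factor $e^{i\eta\alpha}$ turns $U$ into $T_\eta U$, which is a square integrable Helmholtz field above $h-\eta$.

By uniform continuity there is a Lipschitz graph between $h-\eta$ and $h$. The proof above, with $F=1/\Gamma(1+w)$, shows that $(T_\eta U)_t\to T_\eta U$ in $L^2(D)$. Then $T_\eta U\to U$ as $\eta\to0$. On the two parts removed in step 1, the factor $e^{i\eta\alpha}$ is bounded and tends to 1. So (12) holds with the iterated limit, and (14) and (15) follow as before.

## Appendix C: The singularity at a crest

We use the argument that corners always scatter [19], and give it in the form needed here.

Suppose that the Rayleigh series of Sec. IV C converges in a half-plane $z>z_1$ with $z_1<\pi L$. Then the upper field extends to a disc around the crest as a solution $E^0$ of $(\nabla^2+\kappa_0^2)E^0=0$. It is not identically zero, since it contains the incident wave.

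Take polar coordinates $(r,\vartheta)$ at the crest, with $\vartheta$ measured from the downward vertical. Medium 1 is locally the wedge $\Omega=\{|\vartheta|<\vartheta_0\}$, where $\vartheta_0=\pi/2-\theta$. If $E$ is the total field, then $f=E-E^0$ belongs to $H^2$, vanishes outside the wedge, and satisfies
$$(\nabla^2+\kappa_1^2)f=-\Delta\,1_\Omega E^0.$$

The functions
$$\Phi_\pm=\exp\left[-\tau r\cos\vartheta\mp i(\tau^2+\kappa_1^2)^{1/2}\,r\sin\vartheta\right]$$
solve the Helmholtz equation of medium 1. As $\tau\to\infty$, they are exponentially small in the wedge away from its vertex. Let $\chi$ be a cutoff equal to 1 near the crest. Green's formula applied to $\chi f$ and $\Phi_\pm$ gives
$$\int_\Omega\chi E^0\,\Phi_\pm=O(e^{-c\tau}).$$

The first nonzero Taylor term of $E^0$ is harmonic, say $r^l(Ae^{il\vartheta}+Be^{-il\vartheta})$. Multiply the last estimate by $\tau^{l+2}$, rescale $r$ by $\tau$, and let $\tau\to\infty$. We obtain
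$$\int_{-\vartheta_0}^{\vartheta_0}\left(Ae^{il\vartheta}+Be^{-il\vartheta}\right)e^{\mp i(l+2)\vartheta}\,d\vartheta=0.$$
With $s_n=\sin(2n\vartheta_0)/n$, these two relations are
$$As_1+Bs_{l+1}=0,\qquad As_{l+1}+Bs_1=0.$$
Since $0<2\vartheta_0<\pi$, we have $s_1>0$, and $|s_{l+1}|<s_1$ for $l\ge1$. So $A=B=0$ if $l\ge1$, and $A+B=0$ if $l=0$. In both cases the Taylor term vanishes, which is a contradiction. ∎
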